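\documentclass[12pt]{amsart}
\usepackage{amssymb}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cord}{Corollary D}
\theoremstyle{definition}
\newtheorem{ccote}[thm]{}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\zloc}{\Z_{(2)}}
\newcommand{\wt}{\widetilde}
\newcommand{\st}[1]{\vskip 2mm\noindent\textit{Step #1.}\hskip 2mm}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Fixed point sets of conjugation manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all closed connected $n$-manifolds are fixed point sets of conjugation manifolds if and only if $n\le3$, and that all simply connected $4$-manifolds occur. In each dimension $n\ge6$, deciding which manifolds occur is at least as hard as Hilbert's tenth problem over $\Q$.
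\end{abstract}

\maketitle

\section{Introduction}

Real projective spaces, real Grassmannians and real toric manifolds are the fixed sets of complex conjugation on manifolds of twice their dimension. In each case, the mod $2$ cohomology ring of the fixed set is that of the ambient manifold with the degrees halved. Hausmann, Holm and Puppe \cite{HHP} explained this by a structure in equivariant cohomology, and called a space with such an involution a \emph{conjugation space} (see Section~\ref{S.prelim}). A \emph{conjugation manifold} is a closed smooth manifold with a smooth involution of this kind.

Call a closed connected smooth $n$-manifold \emph{realizable} if it is diffeomorphic to the fixed set of a conjugation $2n$-manifold. The first of the general questions raised by Hambleton and Hausmann \cite[\S2]{HH} asks which manifolds are realizable. Circles and surfaces are \cite{HH}, and so are orientable $3$-manifolds, by a theorem of Olbermann \cite{Ol1} (see also \cite{Ol2}). Pitsch and Scherer \cite{PS} showed that the Cayley plane and a $10$-manifold of Floyd are not; the latter is the smallest counterexample that we know of in the literature. They expected some $4$-manifold to be non-realizable. Our first result confirms this and finds the exact dimension at which obstructions begin.

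\begin{thma}
Every closed connected manifold of dimension at most $3$ is realizable. On the other hand, there is a closed, orientable, aspherical smooth $4$-manifold $M_0$ such that no space admitting a map to $M_0$ which is non-zero on $H^4(-;\Z_2)$ is the fixed set of a conjugation space.
\end{thma}

In particular $M_0\times T^{n-4}$ is not realizable, for any $n\ge4$. The fundamental group of $M_0$ plays an essential part. Pitsch and Scherer realized the homotopy types of simply connected $4$-manifolds by conjugation spaces, and asked whether this can be done with manifolds \cite[\S3]{PS}. It can, for every smooth structure.

\begin{thmb}
Every closed connected smooth $4$-manifold $M$ with $H^1(M;\Z_2)=0$ is realizable.
\end{thmb}

One might hope to complete these results by a list of obstructions, valid in all dimensions. Our main theorem shows that such a list would have to decide the existence of rational points on all algebraic varieties.

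\begin{thmc}
Let $n\ge6$. There is an algorithm which assigns to each polynomial $f$ with integer coefficients, in any number of variables, a closed connected smooth hypersurface $M_f\subset\R^{n+1}$ such that the following are equivalent:
\begin{enumerate}
\item[(a)] $f$ has a rational zero;
\item[(b)] $M_f$ is realizable;
\item[(c)] $M_f$ has the mod $2$ cohomology ring of a realizable manifold.
\end{enumerate}
If $n\ge12$, the manifolds $M_f$ can be taken simply connected.
\end{thmc}

The algorithm produces a finite polyhedron in $\R^{n+1}$, and $M_f$ is the boundary of a smooth regular neighbourhood. Thus it also produces a triangulation of $M_f$. The recent preprint \cite{OAI} proves that no algorithm decides whether an integer polynomial has a rational zero. With that result, which is used nowhere else in this paper, we obtain:

\begin{cord}
For each $n\ge6$, no algorithm decides whether a triangulated closed $n$-manifold is homeomorphic to the fixed set of a conjugation manifold. The same holds with ``homotopy equivalent'' in place of ``homeomorphic'' and, if $n\ge12$, for simply connected manifolds.
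\end{cord}

The obstruction behind Theorems A and C is arithmetic: the mod $2$ cohomology ring of a realizable manifold must lift to a commutative ring in characteristic zero. The ring of $M_0$ contains the incidence relations of the Fano plane, and does not even lift to $\Z/4$. Encoding equations by points and lines goes back to von Staudt and Mn\"ev, and Vakil \cite{Va} used it to produce bad deformation spaces. For finite-dimensional algebras, see Erman \cite{Er} and Jelisiejew \cite{Je}. Our rings must meet three further requirements. They must be cohomology rings of manifolds of a fixed dimension, their lifts must give rational rather than $2$-adic solutions, and a solution must give back a conjugation manifold.

Throughout, $G=\{1,\tau\}$ is the group of order $2$ and $\Z_2$ is the field with two elements. Homology, cohomology and Betti numbers have coefficients in $\Z_2$ when no others are shown.

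\section{Conjugation manifolds and their cohomology rings}\label{S.prelim}

\begin{ccote}\textbf{Conjugation spaces} (\cite{HHP}).
The Borel cohomology $H^*_G(X)$ of a $G$-space is an algebra over $H^*(BG)=\Z_2[u]$. It has restriction maps
$$\rho\colon H^*_G(X)\to H^*(X),\qquad r\colon H^*_G(X)\to H^*(X^G)[u].$$
We say that $c\in H^{2k}_G(X)$ has \emph{leading coefficient} $a\in H^k(X^G)$ if $r(c)-au^k$ has degree less than $k$ in $u$. The space $X$ is a \emph{conjugation space} if $H^{odd}(X)=0$ and there are additive isomorphisms $\kappa\colon H^{2k}(X)\to H^k(X^G)$ and additive sections $\sigma$ of $\rho$ such that $\sigma(x)$ has leading coefficient $\kappa(x)$ for all $x$. In that case $\kappa$ is a ring isomorphism \cite[Theorem~3.3]{HHP}.

A \emph{conjugation cell} is the unit disk in some $\C^k$, with complex conjugation. A space built from finitely many such cells with equivariant attaching maps is a conjugation space \cite[\S5]{HHP}.
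\end{ccote}

\begin{ccote}\textbf{Lifts of rings}.
Let $R$ be $\Z/4$ or the localization $\zloc\subset\Q$. A \emph{lift to $R$} of a graded $\Z_2$-algebra $A$ is a graded $R$-algebra $\wt A$, free in each degree and commutative without signs, together with an isomorphism $\wt A/2\wt A\cong A$.
\end{ccote}

\begin{Lemma}\label{L.lift}
If $X$ is a conjugation space, then $H^*(X^G)$ has a lift to $\Z/4$. If $X$ is a conjugation manifold, then $H^*(X^G)$ has a lift to $\zloc$ of finite rank.
\end{Lemma}

\begin{proof}
Take $\wt A_k=H^{2k}(X;R)$. This ring is commutative because the degrees are even. Since $H^{odd}(X)=0$, the Bockstein sequence gives
$$0\to H^{2k}(X)\to H^{2k}(X;\Z/4)\to H^{2k}(X)\to0.$$
So the kernel and the image of multiplication by $2$ on the middle group both equal the kernel of reduction, and this group is free over $\Z/4$. For a closed manifold and $R=\zloc$, the universal coefficient theorem shows that $\wt A_k$ is free of finite rank, with reduction $H^{2k}(X)$. In both cases we finish by applying $\kappa$.
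\end{proof}

All our conjugation manifolds will be recognized by the next proposition, which extends a criterion for highly connected manifolds in \cite[\S2]{HH}.

\begin{Proposition}\label{P.rec}
Let $X$ be a closed connected smooth $G$-manifold of dimension $2n$, whose fixed set is a connected $n$-manifold $M$. Suppose that
\begin{enumerate}
\item $H^{odd}(X)=0$, and $b_{2k}(X)=b_k(M)$ for all $k$;
\item for $2k<n$, each class in $H^k(M)$ is the leading coefficient of a class in $H^{2k}_G(X)$.
\end{enumerate}
Then $X$ is a conjugation manifold.
\end{Proposition}

\begin{proof}
The total Betti numbers of $X$ and $M$ agree. Hence $\rho$ is onto, $H^*_G(X)$ is free over $\Z_2[u]$, and $r$ is injective \cite[Prop.~1.3.14]{AP}. Applying $r$ and setting $u=1$ identifies $H^{2k}_G(X)$ with a subspace $F_k\subset H^*(M)$. We have $F_{k-1}\subset F_k$, and $\rho$ identifies $F_k/F_{k-1}$ with $H^{2k}(X)$. Thus $\dim F_k=\dim H^{\le k}(M)$. We claim that
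\begin{equation}\label{E.split}
H^*(M)=F_k\oplus H^{>k}(M)\quad\text{for all }k.
\end{equation}
This follows from (2) if $2k<n$, and from the dimension count if $k\ge n$.

Let $\nu$ be the normal bundle of $M$, and give $H^*(M)$ the non-singular form $(a,b)=\langle ab\,w(\nu)^{-1},[M]\rangle$. By the localization formula \cite[\S5.3]{AP}, the integral of an equivariant class $c$ over $X$ is the integral of $r(c)/\sum w_i(\nu)u^{n-i}$ over $M$. It vanishes when $\deg c<2n$. So $F_k$ is orthogonal to $F_{n-1-k}$, and $F_k^\perp=F_{n-1-k}$ by a dimension count. Also $H^{>k}(M)^\perp=H^{>n-1-k}(M)$. Therefore \eqref{E.split} for $k$ implies \eqref{E.split} for $n-1-k$, which proves the claim.

By \eqref{E.split}, the space $F_k\cap H^{\ge k}(M)$ maps isomorphically both to $F_k/F_{k-1}=H^{2k}(X)$ and to $H^k(M)$. These two isomorphisms define $\sigma$ and $\kappa$.
\end{proof}

\section{The proof of Theorem A}

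We begin with the $4$-dimensional example, and then treat $3$-manifolds.

\begin{ccote}\textbf{The manifold $M_0$}.
Let $p$ range over the seven non-zero vectors of $\Z_2^3$, and $\ell$ over the seven non-zero linear forms. Write $p\in\ell$ if $\ell(p)=0$. These are the points and lines of the Fano plane.

For each $p$, take a closed oriented surface $S_p$ of genus $3$, with a standard system of curves $\alpha_{p\ell},\beta_{p\ell}$ indexed by the three lines through $p$. Thicken the $\alpha_{p\ell}$ to thin annuli $\alpha_{p\ell}\times[-1,1]$, and put $\alpha'_{p\ell}=\alpha_{p\ell}\times\{1\}$. Let $D$ be a small disk about $(1,0)$ in $S^1\times[-1,1]$. Removing the interiors of the three solid tori $\alpha_{p\ell}\times D$ from $S^1\times S_p$ leaves a $3$-manifold $Z_p$.

For each $\ell$, take a pair of pants $P_\ell$, with boundary circles $\partial_pP_\ell$ indexed by the points of $\ell$. Let $C_p$ be a circle, and set
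$$M_0=\bigcup_p\,(C_p\times Z_p)\ \cup\ \bigcup_\ell\,(P_\ell\times S^1\times S^1).$$
Here $C_p\times\alpha_{p\ell}\times\partial D$ is identified with $\partial_pP_\ell\times S^1\times S^1$, factor by factor, whenever $p\in\ell$. We choose the identifications of the last factors so that $M_0$ is oriented.

The removed curves are essential in the irreducible manifold $S^1\times S_p$, so $Z_p$ is irreducible. It has three boundary tori, and these are therefore incompressible. Thus $M_0$ is a union of aspherical pieces along $\pi_1$-injective boundary components, and is aspherical.
\end{ccote}

\begin{Lemma}\label{L.rel}
There are classes $x_p,y_\ell,z_{p\ell}\in H^1(M_0)$, classes $w_p\in H^2(M_0)$, and a linear map $\lambda\mapsto a_\lambda$ from $(\Z_2^3)^*$ to $H^1(M_0)$, such that for $p\in\ell$
$$x_pa_\ell=0,\qquad y_\ell a_\ell=0,\qquad z_{p\ell}y_\ell=w_p,\qquad \sum_{q\in\ell}z_{q\ell}x_q=0.$$
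Moreover $\langle w_px_pa_\lambda,[M_0]\rangle=\lambda(p)$ for all $p$ and $\lambda$.
\end{Lemma}

\begin{proof}
Projection of each piece to its first factor gives a map $g$ from $M_0$ to the $2$-complex $\Gamma=\bigcup C_p\cup\bigcup P_\ell$. The relations between the classes $[C_p]\in H_1(\Gamma)$ are generated by the sums $\sum_{p\in\ell}[C_p]$. Since $\sum_{p\in\ell}p=0$, there is a linear map $H_1(\Gamma)\to\Z_2^3$ with $[C_p]\mapsto p$. Let $a_\lambda$ be the pull-back of $\lambda$ to $M_0$.

Let $x_p$, $z_{p\ell}$ and $y_\ell$ be Poincar\'e dual to the closed hypersurfaces
\begin{gather*}
N_p=C_p\times\{-1\}\times S_p,\qquad N_{p\ell}=C_p\times S^1\times\alpha'_{p\ell},\\
N_\ell=(P_\ell\times\{pt\}\times S^1)\cup\bigcup_{p\in\ell}C_p\times\big((S^1\times\beta_{p\ell})\cap Z_p\big).
\end{gather*}
We have $g(N_p)=C_p$ and $g(N_\ell)=P_\ell$, and $H_1(P_\ell)$ is generated by the boundary circles. So $a_\ell$ vanishes on $N_\ell$, and on $N_p$ if $p\in\ell$. This gives the first two relations.

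The intersection $N_{p\ell}\cap N_\ell$ is a torus $C_p\times S^1\times\{pt\}$. Its dual class $w_p$ does not depend on $\ell$, because the complement of the three annuli in $S_p$ is connected. This torus meets $N_p$ in a copy of $C_p$, which gives the last formula. Finally, $N_{p\ell}\cap N_p=C_p\times\{-1\}\times\alpha'_{p\ell}$ is isotopic to $\partial_pP_\ell\times S^1\times\{pt\}$. For fixed $\ell$, these three tori bound $P_\ell\times S^1\times\{pt\}$.
\end{proof}

\begin{Lemma}\label{L.fano}
If a map $K\to M_0$ is non-zero on $H^4$, then $H^*(K)$ has no lift to $\Z/4$.
\end{Lemma}

\begin{proof}
Pull the classes of Lemma~\ref{L.rel} back to $K$, and suppose that $\wt A$ is a lift. Choose elements $\tilde x_p,\tilde y_\ell,\tilde z_{p\ell},\tilde w_p$ over them. Choose $\tilde a_1,\tilde a_2,\tilde a_3$ over the classes of the three coordinate forms, and put $\tilde a_\lambda=\sum\lambda_i\tilde a_i$ with $\lambda_i\in\{0,1\}$. Consider
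$$\Theta=\sum_\ell\sum_{p\in\ell}\tilde z_{p\ell}\,\tilde x_p\,\tilde y_\ell\,\tilde a_\ell .$$
In $\wt A$, a product of two elements with zero reduction vanishes. Hence
$$\Theta=\sum_\ell(\tilde y_\ell\tilde a_\ell)\Big(\sum_{p\in\ell}\tilde z_{p\ell}\tilde x_p\Big)=0.$$
For the same reason $(\tilde z_{p\ell}\tilde y_\ell-\tilde w_p)(\tilde x_p\tilde a_\ell)=0$, and so
$$\Theta=\sum_p\tilde w_p\tilde x_p\sum_{\ell\ni p}\tilde a_\ell=2\sum_p\tilde w_p\tilde x_p\tilde a_{\lambda_p},$$
where $2\lambda_p$ is the sum in $\Z^3$ of the three lines through $p$, written as vectors with entries $0$ and $1$. Up to permuting coordinates, the cases are
$$\begin{array}{c|c|c|c}
p&\text{lines through }p&\lambda_p&\lambda_p(p)\in\Z_2\\ \hline
100&010,\ 001,\ 011&011&0\\
110&110,\ 001,\ 111&111&0\\
111&110,\ 101,\ 011&111&1
\end{array}$$
Thus $\sum_p\lambda_p(p)=1$, and $\sum_pw_px_pa_{\lambda_p}$ generates $H^4(M_0)$. Its image in $H^4(K)$ is non-zero, and $\wt A_4$ is free over $\Z/4$. Hence $\Theta\ne0$, a contradiction.
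\end{proof}

For $3$-manifolds we follow Olbermann's plan \cite{Ol1,Ol2} of doing surgery on the free part of an involution. We start from a hypersurface in a real algebraic variety, which allows the fixed set to be non-orientable. A \emph{Real bundle} is a complex vector bundle with a conjugate-linear lift of the involution. Stiefel--Whitney classes of $G$-bundles are taken in Borel cohomology.

\begin{Lemma}\label{L.three}
Every closed connected $3$-manifold $M$ is the fixed set of a simply connected conjugation $6$-manifold.
\end{Lemma}

\begin{proof}
Let $b=b_1(M)$ and $B=(\C P^\infty)^b$, with complex conjugation. Choose $h\colon M\to B^G=(\R P^\infty)^b$ inducing an isomorphism on $H^1$. Choose a Real line bundle $L$ on $B$ whose real part $\lambda$ satisfies $h^*\lambda\cong\det TM$.

\st{1. An involution with fixed set $M$}
The pair $(M,h)$ defines a class in the twisted oriented bordism group $\Omega_3(B^G;\lambda)\cong H_3(B^G;\Z^\lambda)$. This group is killed by $2$. Indeed, its chain complex is a tensor product of complexes, each a sum of copies of $\Z\xrightarrow{2}\Z$ and possibly one $\Z$ in degree $0$. So two copies of $(M,h)$ bound. Glue these two boundary components by the identity. We get a closed $4$-manifold $N\supset M$, an extension $h\colon N\to B^G$, and a section $s$ of $\det TN\otimes h^*\lambda$ which vanishes transversally exactly on $M$.

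We may assume that $h$ lands in some $(\R P^m)^b$, whose homology is generated by non-singular algebraic subsets. By the Nash--Tognoli theorem for maps \cite[\S2.8]{AK}, $N$ is diffeomorphic to a non-singular real algebraic set on which $h$ is homotopic to a regular map. Take the projective closure, and resolve its singularities and the indeterminacy of the map \cite{Hi}; as $N$ is compact, the closure can be chosen to have no other real points. This gives a closed complex $4$-fold $P$ with an antiholomorphic involution, such that $P^G=N$, and a $G$-map $f\colon P\to B$ with $f|_N\simeq h$.

The real part of $\Lambda=\det TP\otimes f^*L$ is $\det TN\otimes h^*\lambda$. The normal bundle of $N$ is $iTN$. Using a connection, extend $s$ to a tubular neighbourhood by $(x,iv)\mapsto s(x)+i\nabla_vs$. This section of $\Lambda$ is equivariant, and transverse to zero near $N$. The action is free off $N$, so it extends from a smaller neighbourhood to an equivariant section on $P$ transverse to zero. The zero set is a closed $G$-manifold $X$ of dimension $6$ with $X^G=M$.

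By the splitting principle, a Real bundle $E$ of rank $k$ has $w_1(E)=ku$ and $w_2(E)=\binom k2u^2+w_2(\det E)$. Also $w_2$ is additive for tensor products of Real line bundles. From $TX\oplus\Lambda\cong TP|_X$ we get
\begin{equation}\label{E.sw}
w_1(TX)=u,\qquad w_2(TX)=u^2+f^*w_2(L).
\end{equation}

\st{2. Surgery below the middle dimension}
Let $Q$ be the quotient by $G$ of the exterior of $M$ in $X$. The map $f$ induces $Q\to B_G=B\times_GEG$. By \eqref{E.sw}, $TQ$ has the same $w_1$ and $w_2$ as the pull-back of the bundle on $B_G$ defined by $L\oplus\C^2$. So the stable tangent bundle of $Q$ is pulled back from $B_G\times BSpin$. Surgeries in the interior of $Q$ make the map to this space $3$-connected \cite[Theorem~1.2]{Wa}. Pass to the double cover and put back the neighbourhood of $M$. Since $M$ has codimension $3$, we now have:
\begin{itemize}
\item[$(*)$] $X$ is simply connected, $X^G=M$, and there is a $G$-map $f\colon X\to B$ which induces isomorphisms $H_2(X;\Z)\cong H_2(B;\Z)$ and $H^1(B^G)\cong H^1(M)$.
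\end{itemize}
The classes $w_2$ of the $b$ Hopf bundles pull back to $c_1,\dots,c_b\in H^2_G(X)$. They satisfy $r(c_i)=a_iu+a_i^2$, where the $a_i$ form a basis of $H^1(M)$. By Proposition~\ref{P.rec}, it remains to kill the torsion-free group $H=H_3(X;\Z)$ while keeping $(*)$.

\st{3. Condition $(*)$ implies that $H$ is free over $\Z[G]$}
Invert $u$ in the spectral sequence of the Borel fibration. Its rows are the Tate groups $\widehat H^*(G;H^q(X))$. It converges to $H^*(M)[u^{\pm1}]$, which has rank $2+2b$. The rows $q=0,2,4,6$ already have this total rank, and the rows $q=1,5$ vanish.

The classes $1,c_1,\dots,c_b$ have linearly independent restrictions to $M$, so no non-zero differential leaves or enters the rows $q\le2$. None leaves row $6$, because of the Thom class of a fixed point. This leaves only $d_2$ from row $4$ to row $3$. For $y$ in row $4$ and $z$ in row $3$, we have $0=d_2(yz)=d_2(y)z$. The pairing of row $3$ with itself is non-singular, by Poincar\'e and Tate duality, so $d_2=0$. Hence row $3$ vanishes. A $\Z[G]$-lattice is a sum of trivial, sign and free modules \cite{Re}, and so $H$ is free.

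Let $k$ be its rank. The involution exchanging the factors of $S^3\times S^3$ has fixed set $S^3$. Connected sum with it at a fixed point preserves $(*)$ and raises $k$ by one. So we may suppose that $k$ is even.

\st{4. Choosing a class}
Suppose that $k\ge2$. The intersection form on $H$ is skew-symmetric and unimodular, and $\tau x\cdot\tau y=-x\cdot y$. The intersections of a generic cycle with its translate occur in pairs off $M$, so
\begin{equation}\label{E.par}
x\cdot\tau x\equiv x\cdot[M]\pmod 2 .
\end{equation}
We first find $e\in H$ such that $a=e+\tau e$ is primitive, $e\cdot\tau e$ is even and, if $M$ is orientable, $[M]\in\Z a$. Note that $1+\tau$ identifies $H/(1-\tau)H$ with $H^G$. If $M$ is non-orientable or $[M]=0$, such an $e$ exists because \eqref{E.par} is linear in $x$ and $k\ge2$. Otherwise write $[M]=ma$, with $a=e+\tau e$ primitive. If $m$ is even, \eqref{E.par} shows that $e\cdot\tau e$ is even. If $m$ is odd, \eqref{E.par} says that $e$ is characteristic for the non-singular symmetric form $x\cdot(y+\tau y)$ on $H/(2,1-\tau)H\cong\Z_2^k$. Then $e\cdot\tau e\equiv k\equiv0\pmod2$.

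Choose $v$ with $v\cdot a=1$, so that $(v-\tau v)\cdot a=2$. By adding a multiple of $v-\tau v$ to $e$, we arrange that $e\cdot a=0$. The class $e-\tau e$ is congruent to $a$ modulo $2$, so it is an odd multiple of a primitive class $a'$. Put $x=(a+a')/2\in H$. Then
$$x\cdot\tau x=x\cdot a=0,\qquad x\cdot[M]=0,$$
the last equation being read modulo $2$ if $M$ is non-orientable. The classes $x,\tau x$ are independent modulo $2$ since $x+\tau x=a$ is primitive. They are independent modulo odd primes since $a,a'$ are primitive eigenvectors with different eigenvalues. So they span a direct summand of $H$.

\st{5. Surgery in the middle dimension}
Represent $x$ by an embedded sphere $S$. The Whitney trick moves $S$ off $M$; when $M$ is non-orientable, any two intersection points cancel along a suitable arc in $M$. In general position, the points of $S\cap\tau S$ form free orbits. The two points of an orbit have the same sign, because $\tau$ reverses orientation and the form is skew. As $x\cdot\tau x=0$, the orbits can be paired with opposite signs. The manifold $X-M$ is simply connected, and generic Whitney disks in it miss their translates. Equivariant Whitney moves therefore make $S$ and $\tau S$ disjoint.

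The normal bundle of $S$ is trivial, since $\pi_2(SO(3))=0$. Do equivariant surgery on $S\cup\tau S$. The map $f$ extends because $\pi_3(B)=0$. As $x$ and $\tau x$ span a summand, $\pi_1$ and $H_2(-;\Z)$ do not change, and the rank of $H$ over $\Z$ drops by $4$. So $(*)$ still holds and, by Step 3, $k$ has been replaced by $k-2$. We repeat Steps 4 and 5 until $H=0$.
\end{proof}

\begin{proof}[The proof of Theorem A]
Manifolds of dimension at most $2$ are realizable by \cite[\S\S1--2]{HH}, and $3$-manifolds by Lemma~\ref{L.three}. The statement about $M_0$ follows from Lemmas \ref{L.lift} and~\ref{L.fano}.
\end{proof}

\section{Realizing $4$-manifolds}

Hambleton and Hausmann obtain conjugation $4$-manifolds as double covers of homology $4$-spheres, branched over surfaces. We use the analogous construction with the circle in place of $G$. It is familiar for knotted spheres of codimension three \cite{Le}, and its model is the identification $\mathbb HP^2/S^1=S^7$ (see \cite{AB}).

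\begin{proof}[The proof of Theorem B]
The manifold $M$ is orientable. Every closed orientable smooth $4$-manifold embeds smoothly in $S^7$, by Bo\'echat--Haefliger \cite{BH} and Donaldson \cite{Do} (see \cite{GP} for another proof). Let $\nu$ be the normal bundle of $M\subset S^7$, and $C$ the exterior. By Alexander duality, $H_1(C)=H_3(C)=0$, the group $H_2(C)$ is generated by a meridian sphere, and there is a class $e\in H^2(C;\Z)$ with value $1$ on that sphere. Let $\wt C\to C$ be the principal circle bundle with Euler class $e$.

The class $e$ restricts to a generator on the fibres of $\partial C=S(\nu)$. So the Euler class $W_3(\nu)$ vanishes, and $S(\nu)$ is the projective bundle of a complex $2$-plane bundle $E$ over $M$. After changing the sign of $e$ if necessary, the Euler class of $S(E)\to S(\nu)$ differs from $e$ by a class pulled back from $M$. Tensoring $E$ with a line bundle removes the difference. We can then form the closed $S^1$-manifold
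$$X=\wt C\cup_{S(E)}D(E).$$
The involution $-1\in S^1$ has fixed set $M$.

The Gysin sequence shows that $H_1(\wt C)=H_2(\wt C)=0$, and that $H_3(\wt C)$ is generated by a fibre of $S(E)\to M$. This fibre bounds in $X$. Since $M$ has codimension $4$, the map $H_i(\wt C)\to H_i(X)$ is onto for $i\le3$. Hence $H_i(X)=0$ for $i=1,2,3$. Finally $\chi(X)=\chi(M)$, so $b_4(X)=b_2(M)$. Proposition~\ref{P.rec} applies.
\end{proof}

\section{Configurations and their cohomology rings}\label{S.conf}

\begin{ccote}\textbf{Configurations}.
A \emph{configuration} consists of a set $I=\{1,\dots,s\}$ divided into \emph{points} and \emph{lines}, an incidence relation between points and lines, and subspaces $U_i\subset\Z_2^3$ for $i\in I$. We require that $\dim U_p=1$ for points, $\dim U_\ell=2$ for lines, and $U_p\subset U_\ell$ if $p$ and $\ell$ are incident. The $U_i$ need not be distinct, and other inclusions may occur.

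A \emph{lift} of the configuration is a family of direct summands $\wt U_i\subset\Z^3$ reducing to the $U_i$, with $\wt U_p\subset\wt U_\ell$ for incident pairs. It is equivalent to give such summands of $\zloc^3$. The next lemma is a form of von Staudt's construction, and is proved in the Appendix.
\end{ccote}

\begin{Lemma}\label{L.staudt}
From an integer polynomial $f$ one can compute a configuration which has a lift if and only if $f$ has a rational zero.
\end{Lemma}

\begin{ccote}\textbf{The space of a configuration}.\label{space}
We use a variant of the spaces of Davis and Januszkiewicz \cite{DJ}. Let $I'=\{1',\dots,s'\}$ be a second copy of $I$. Call a subset $\omega\subset I\sqcup I'$ \emph{admissible} if it contains no pair $\{i,i'\}$, and $\omega\cap I$ is empty, a singleton $\{i\}$, or an incident pair $\{p,\ell\}$. In these three cases put $U_\omega=\Z_2^3$, $U_i$ or $U_p$. Set
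$$m_i=i+1,\qquad c=4+\sum_{i\in I}m_i,\qquad m_{i'}=(s+1-i)c .$$
Fix $d\in\{1,2\}$; the case $d=2$ will give the simply connected examples. With $B$ denoting the bar construction, define for $v\in I\sqcup I'$
$$\begin{array}{lll}
F_\omega=BU_\omega,& P_v=(\R P^\infty)^{m_v}&\text{if }d=1,\\
F_\omega=S^1\wedge BU_\omega,\quad& P_v=(\C P^\infty)^{m_v}\quad&\text{if }d=2.
\end{array}$$
The \emph{support} of $y\in\prod_vP_v$ is the set of $v$ for which $y_v$ is not the base point. Let
$$K=\Big\{(x,y)\in F_\emptyset\times\prod_vP_v\ :\ \text{the support $\omega$ of $y$ is admissible, and }x\in F_\omega\Big\}.$$
Let $K_v\subset K$ be given by the stronger conditions that $\omega\cup\{v\}$ is admissible and $x\in F_{\omega\cup\{v\}}$.

The space $K$ is built in order of increasing $|\omega|$, by attaching $F_\omega\times\prod_{v\in\omega}P_v$ along the subspace where some $y_v$ is the base point. The successive quotients are $(F_\omega)_+\wedge\bigwedge_{v\in\omega}P_v$. Compare this with the same filtration of the full product, whose cohomology sequences split. Since $H^*(F_\emptyset)\to H^*(F_\omega)$ is onto, the cohomology of the product maps onto $H^*(K)$, and
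\begin{equation}\label{E.HK}
H^*(K)=\bigoplus_{\omega\text{ admissible}}H^*(F_\omega)\otimes\bigotimes_{v\in\omega}\wt H^*(P_v).
\end{equation}
The restriction map acts summand by summand, because the projection of $K$ to $(F_\emptyset)_+\wedge\bigwedge_{v\in\omega}P_v$ lands in $(F_\omega)_+\wedge\bigwedge_{v\in\omega}P_v$ if $\omega$ is admissible, and is constant otherwise. This determines the ring structure. The same description holds for $K_v$, with $F_{\omega\cup\{v\}}$ in place of $F_\omega$ and the sum taken over those $\omega$ for which $\omega\cup\{v\}$ is admissible.
\end{ccote}

Define graded rings by $A_k=H^{dk}(K)$ and $A^v_k=H^{dk}(K_v)$. Then
$$A_1=V\oplus\bigoplus_vE_v,\qquad V=(\Z_2^3)^*,\quad E_v=H^d(P_v),\quad\dim E_v=m_v .$$
For $i\in I$, let $J_i=U_i^\perp\oplus E_{i'}\oplus\bigoplus_jE_j$, where $j$ runs over the elements of $I-\{i\}$ not incident with $i$. We shall use the following properties.
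\begin{enumerate}
\item[(P1)] The map $A\to A^v$ is onto. The ring $A^v$ is a polynomial ring on a basis of $E_v$, over a subring containing the images of $V$ and of the other $E_w$.
\item[(P2)] The map $A\to A^i\times A^{i'}$ is injective.
\item[(P3)] The kernel of $A_1\to A^i_1$ is $J_i$, and the kernel of $A_1\to A^{i'}_1$ is $E_i$.
\item[(P4)] As $i$ increases, $\dim E_i$ strictly increases and $\dim J_i$ strictly decreases. Moreover $\dim J_i>\dim\big(V\oplus\bigoplus_{j\in I}E_j\big)$.
\end{enumerate}
Property (P1) holds because $P_v$ is a direct factor of $K_v$. For (P2), the kernel of $A\to A^{i'}$ consists of the summands of \eqref{E.HK} with $i\in\omega$, and these inject into $A^i$. Property (P3) is read off from \eqref{E.HK}, and (P4) follows from $c\le m_{i'}\le\dim J_i<m_{i'}+c$. Note that $E_iJ_i=0$, by (P2) and (P3).

For the rest of this section, $\wt A$ is a commutative graded $\zloc$-algebra, free of finite rank in each degree. We suppose given linear maps $A_k\to\wt A_k/2\wt A_k$ for $k\le3$, compatible with products, which are \emph{bijective for $k\le2$ and injective for $k=3$}.

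\begin{Lemma}\label{L.rigid}
For each $i\in I$, there are direct summands $\wt E_i,\wt J_i\subset\wt A_1$ reducing to $E_i,J_i$, such that $\wt E_i\wt J_i=0$.
\end{Lemma}

\begin{proof}
Write $E=E_i$ and $J=J_i$. Pairs of summands of $\wt A_1$, of ranks $\dim E$ and $\dim J$ and with product zero, are parametrized by a closed subscheme $\mathcal S$ of a product of two Grassmannians over $\zloc$.

\st{1. The special fibre of $\mathcal S$ is one reduced point}
Extend scalars to any field containing $\Z_2$, and let $(E',J')$ be a point of $\mathcal S$. By (P4), some $y\in J'$ has a non-zero component in some $E_{j'}$. By (P1), $y$ is not a zero divisor in $A^{j'}$, so $E'\subset E_j$ by (P3). A non-zero element of $E'$ is then not a zero divisor in $A^j$, so $J'\subset J_j$. Now (P4) forces $j=i$, and $(E',J')=(E,J)$.

A tangent vector at this point is a pair of linear maps $\alpha\colon E\to A_1/E$ and $\beta\colon J\to A_1/J$ with $\alpha(x)y+x\beta(y)=0$. In $A^i$ this reads $x\beta(y)=0$, so $\beta=0$. In $A^{i'}$ it reads $\alpha(x)y=0$, and taking $0\ne y\in E_{i'}$ gives $\alpha=0$.

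\st{2. A vanishing statement}
Let $\delta\colon E\times J\to A_2$ be bilinear, and suppose that
\begin{equation}\label{E.kos}
x'\delta(x,y)=x\,\delta(x',y),\qquad y'\delta(x,y)=y\,\delta(x,y')
\end{equation}
for all $x,x'\in E$ and $y,y'\in J$. We claim that $\delta(x,y)=\alpha(x)y+x\beta(y)$ for some linear maps $\alpha\colon E\to A_1$ and $\beta\colon J\to A_1$.

Take independent $e_1,e_2\in E$. They are polynomial variables in $A^i$. The equation $e_2\delta(e_1,y)=e_1\delta(e_2,y)$ therefore gives $\delta(e_1,y)=e_1\beta(y)$ in $A^i$, for a unique linear map $\beta\colon J\to A^i_1$. Then $e_1\delta(x,y)=e_1x\beta(y)$, so $\delta(x,y)=x\beta(y)$ in $A^i$. In the same way, two independent elements of $E_{i'}\subset J$ give $\delta(x,y)=\alpha(x)y$ in $A^{i'}$. Lift $\alpha$ and $\beta$ to maps into $A_1$. By (P3), the class $\delta(x,y)-\alpha(x)y-x\beta(y)$ vanishes in both $A^i$ and $A^{i'}$. It is zero by (P2).

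\st{3. Points modulo $2^k$}
Suppose that $\tilde x_a,\tilde y_b\in\wt A_1$ lift bases $x_a,y_b$ of $E,J$, and that $\tilde x_a\tilde y_b=2^k\delta_{ab}$ with $k\ge1$. Any lifts will do for $k=1$. As $\wt A$ is commutative and torsion-free, we have $\tilde x_{a'}\delta_{ab}=\tilde x_a\delta_{a'b}$ and $\tilde y_{b'}\delta_{ab}=\tilde y_b\delta_{ab'}$. Since $A_3$ injects into $\wt A_3/2\wt A_3$, the reductions of the $\delta_{ab}$ define a map satisfying \eqref{E.kos}. Take $\alpha,\beta$ from Step 2, and subtract $2^k$ times lifts of $\alpha(x_a)$ and $\beta(y_b)$ from $\tilde x_a$ and $\tilde y_b$. The new products are divisible by $2^{k+1}$. Thus $\mathcal S$ has a point over $\Z/2^k$ for every $k$.

\st{4. Rationality}
The scheme $\mathcal S$ is proper over $\zloc$, and its special fibre has dimension zero. By semicontinuity of fibre dimension it is quasi-finite, and hence finite. By Step 1 and Nakayama's lemma, its coordinate ring is a quotient of $\zloc$. By Step 3, this quotient is $\zloc$ itself. So $\mathcal S$ has a point over $\zloc$, and this point reduces to $(E,J)$.
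\end{proof}

\begin{Proposition}\label{P.extract}
If such an algebra $\wt A$ exists, then the configuration has a lift.
\end{Proposition}

\begin{proof}
Annihilators will be taken in degree one. Let $\tilde x$, of degree $1$ or $2$, reduce to $x$. Then $\Ann(\tilde x)$ is a direct summand of $\wt A_1$ whose reduction lies in $\Ann(x)$. By Nakayama's lemma,
\begin{itemize}
\item[$(**)$] a submodule of $\Ann(\tilde x)$ which maps onto $\Ann(x)$ is all of $\Ann(\tilde x)$.
\end{itemize}
Choose $\tilde e_i\in\wt E_i$ with non-zero reduction $e_i$. Since $\Ann(e_i)=J_i$, we get $\Ann(\tilde e_i)=\wt J_i$.

If $i\ne j$ are not incident, then $\wt E_j\subset\wt J_i$. Otherwise $\tilde e_i\tilde e=2^k\tilde w$ for some $\tilde e\in\wt E_j$ and some $\tilde w$ with reduction $w\ne0$. This $w$ is killed by $J_i\supset E_{i'}$ and by $J_j\supset E_i$. By (P1) it vanishes in $A^{i'}$ and in $A^i$, contradicting (P2).

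Inside $\wt J_i$, choose summands $\wt E_{i'}$ and $\wt W_i$ reducing to $E_{i'}$ and $U_i^\perp$. The module $\wt V=\wt A_1/\bigoplus_v\wt E_v$ is free of rank $3$, with reduction $V$. The image of $\wt W_i$ in $\wt V$ is a summand reducing to $U_i^\perp$.

Let $p$ and $\ell$ be incident. By \eqref{E.HK},
$$\Ann(e_pe_\ell)=U_p^\perp\oplus E_{p'}\oplus E_{\ell'}\oplus\bigoplus_{j\in I-\{p,\ell\}}E_j .$$
No $j$ is incident with both $p$ and $\ell$. Hence
$$\wt W_p\oplus\wt E_{p'}\oplus\wt E_{\ell'}\oplus\bigoplus_{j\in I-\{p,\ell\}}\wt E_j$$
annihilates $\tilde e_p\tilde e_\ell$, and by $(**)$ it is the whole annihilator. So it contains $\wt W_\ell$, and the image of $\wt W_\ell$ in $\wt V$ lies in that of $\wt W_p$. The annihilators in $\wt V^*\cong\zloc^3$ of the images of the $\wt W_i$ form a lift of the configuration.
\end{proof}

\section{The proof of Theorem C}

We keep the notation of \ref{space}. The manifold has to be constructed without knowing whether the configuration lifts. This is possible because all lifts give conjugation spaces with the same fixed set $K$.

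\begin{Lemma}\label{L.cells}
The space $K$ is homotopy equivalent to a CW-complex with $b_k(K)$ cells in each dimension $k$. If the configuration has a lift, this complex can be taken to be the fixed set of a $G$-complex $Y$, built from conjugation cells in order of increasing dimension.
\end{Lemma}

\begin{proof}
Given a lift, define $\wt U_\omega$ in the same way as $U_\omega$. Let $G$ act by inversion on the torus $T_\omega=\wt U_\omega\otimes\R/\Z$. Then $T_\omega^G=U_\omega$, and $(BT_\omega)^G=BU_\omega$. Repeat the definition of $K$, replacing $F_\omega$ and $P_v$ by
$$BT_\omega\text{ and }(\C P^\infty)^{m_v}\quad(d=1),\qquad \C P^1\wedge BT_\omega\text{ and }(\mathbb HP^\infty)^{m_v}\quad(d=2).$$
Here $G$ acts on $\mathbb H$ by conjugation by $i$. The result is a $G$-space with fixed set $K$.

Each $BT_\omega$ is $G$-homotopy equivalent to a power of $\C P^\infty$ with complex conjugation. So each pair attached in the filtration of \ref{space} is $G$-homotopy equivalent to a pair of complexes of conjugation cells. In such a complex, the inclusion of the $2k$-skeleton is $2k$-connected, and is $k$-connected on fixed sets. Hence $G$-maps between such complexes can be deformed to preserve skeleta. Apply this to the successive attaching maps. We obtain $Y$, with one cell for each element of a basis of \eqref{E.HK}.

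The same argument without the involution, using the usual cells of the powers of $\R P^\infty$ and $\C P^\infty$, proves the first statement for every configuration.
\end{proof}

\begin{Lemma}\label{L.finite}
From the configuration one can compute a finite connected simplicial complex $L$ of dimension $3d$, simply connected if $d=2$, with the following properties.
\begin{enumerate}
\item The ring $H^*(L)$ is isomorphic to $H^*(K)/H^{>3d}(K)$.
\item If the configuration has a lift, then $L$ is the fixed set of a conjugation space obtained from $L$ by attaching finitely many free $G$-cells, of dimensions between $2$ and $6d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the definition of $K$, replace the $F_\omega$ and the projective spaces by their $(3d+1)$-skeleta. This gives a finite polyhedron $K_1$. Only finitely many factors and inclusions occur, independently of the configuration, so $K_1$ can be triangulated effectively. The inclusion $K_1\subset K$ is $(3d+1)$-connected. Let $K_0$ be the simplicial $3d$-skeleton of $K_1$. The image $R$ of $H^*(K_1)$ in $H^*(K_0)$ is computable, and is isomorphic to $H^*(K)/H^{>3d}(K)$.

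There exist a complex $L$ of the stated kind and a map $g\colon K_0\to L$ such that $g^*$ is an isomorphism onto $R$. Indeed, take a simplicial model of the $3d$-skeleton of the complex in Lemma~\ref{L.cells}, and use cellular approximation. To find such a pair, enumerate all finite connected $3d$-complexes $L$ and all simplicial maps to $L$ from iterated barycentric subdivisions of $K_0$, and test the condition on $g^*$. When $d=2$, enumerate also the combinatorial null-homotopies of a set of generators of $\pi_1(L)$. The search terminates, and (1) holds.

Suppose that the configuration lifts, and let $Y_0$ be the $6d$-skeleton of $Y$. It is a conjugation space. Its fixed set has dimension $3d$, and $Y_0^G\to K$ is an isomorphism on cohomology in degrees at most $3d$. Deform this map into $K_0$ and compose with $g$. We get a map $h\colon Y_0^G\to L$ which is an isomorphism on $H^*$. The $G$-map $Y_0\to Y_0\cup_hL$ is then an isomorphism on the cohomology of the spaces, of their fixed sets and of their Borel constructions. So $Y_0\cup_hL$ is a conjugation space with fixed set $L$. It has the required cells, since the unit disk in $\C^k$ is obtained from the union of its boundary and its fixed set by attaching free cells of dimensions $k+1,\dots,2k$.
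\end{proof}

Now let $n\ge6d$. Embed $L$ linearly in $\R^{n+1}$, let $W$ be a smooth regular neighbourhood, and put $M=\partial W$. The inclusion $M\subset W\simeq L$ is $(n-3d)$-connected, and $n-3d\ge n/2\ge3d$. In particular $M$ is connected, and $\pi_1(M)=\pi_1(L)$.

\begin{Lemma}\label{L.thick}
If the configuration has a lift, then $M$ is realizable.
\end{Lemma}

\begin{proof}
Start with $W\times D^n$, with $G$ acting by $-1$ on the disk and with corners rounded. We attach one free pair of handles for each free cell in Lemma~\ref{L.finite}(2). At each stage we have a compact $G$-manifold $N$ of dimension $2n+1$ with fixed set $W$, which is $G$-homotopy equivalent to the corresponding subcomplex. It has handles of index at most $n$, and its stable tangent bundle is equivariantly a product.

Let $S^{k-1}\to N$ be the next attaching map, so that $k\le6d\le n$. The pair $(N,\partial N)$ is $n$-connected, so this map deforms into $\partial N$. Here $M$ has codimension $n>k-1$, and $\dim\partial N=2n>2(k-1)$. By general position, the sphere is embedded and misses both $M$ and its own translate. Its normal bundle is stably trivial and has rank greater than $k$. It therefore has a framing for which the stable trivialization of $TN$ extends over the handle. Attach this handle and its translate, and extend the trivialization over the translate by equivariance. This completes the inductive step.

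The final manifold $N$ is a conjugation space with fixed set $W$. Let $X=\partial N$, so that $X^G=M$. The groups $H^*(N)$ lie in even degrees, and by duality the groups $H^*(N,X)$ lie in odd degrees. Hence $H^{odd}(X)=0$, and
$$b_{2k}(X)=b_{2k}(N)+b_{2n-2k}(N)=b_k(W)+b_{n-k}(W).$$
The map $H^k(W,M)\to H^k(W)$ is zero, because its source vanishes for $k\le3d$ and its target vanishes for $k>3d$. So the right-hand side equals $b_k(M)$.

If $2k<n$, every class in $H^k(M)$ extends to $W$. The extension is the leading coefficient of a class in $H_G^{2k}(N)$, which we may restrict to $X$. By Proposition~\ref{P.rec}, $X$ is a conjugation manifold.
\end{proof}

\begin{proof}[The proof of Theorem C]
Let $M_f$ be the manifold $M$ associated with the configuration of Lemma~\ref{L.staudt}. We take $d=1$, or $d=2$ for the simply connected statement. Lemma~\ref{L.thick} shows that (a) implies (b), and (b) clearly implies (c).

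Assume (c). By Lemma~\ref{L.lift}, $H^*(M_f)$ has a lift to $\zloc$ of finite rank. Let $\wt A_k$ be its part of degree $dk$. The map $A_k\cong H^{dk}(W)\to H^{dk}(M_f)$ is bijective for $k\le2$ and injective for $k=3$, since $M_f\subset W$ is $3d$-connected. By Proposition~\ref{P.extract} the configuration lifts, and so $f$ has a rational zero.
\end{proof}

\section{Examples and remarks}

\begin{example}
The K3 surface admits no conjugation \cite{HH}, but by Theorem B it is the fixed set of one. So is every smooth manifold homeomorphic to it. For simply connected $M$, the proof of Theorem B works with integer coefficients and gives a $3$-connected $8$-manifold.
\end{example}

\begin{example}
For every closed connected $4$-manifold $N$, the connected sum $M_0\#N$ maps to $M_0$ with degree one modulo $2$. Hence it is not realizable. In particular, the obstruction survives stabilization by $S^2\times S^2$.
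\end{example}

\begin{remark}
The equations \eqref{E.system} below always have a solution in even $2$-adic integers, with $t=0$, since $-1$ is a sum of four $2$-adic squares. So the configurations used for Theorem C lift modulo every power of $2$, whether or not $f$ has a rational zero. This is why Step 4 of Lemma~\ref{L.rigid} is needed.
\end{remark}

\begin{remark}
We do not know whether realizability is decidable in dimensions $4$ and $5$. In these dimensions, the classes dual to $H^*(L)$ in the boundary of a thickening appear in degree at most $2$, and Proposition~\ref{P.extract} no longer applies.
\end{remark}

\section{Appendix: From equations to configurations}

We give von Staudt's construction in a form which keeps track of reduction modulo $2$.

\begin{proof}[The proof of Lemma \ref{L.staudt}]
We may assume that $f$ is not constant. Let $F(t_0,\dots,t_m)$ be its homogenization, and consider the system
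\begin{equation}\label{E.system}
F(t_0,\dots,t_m)=0,\qquad t_0=4+s_1^2+s_2^2+s_3^2+s_4^2 .
\end{equation}
A rational solution has $t_0\ne0$, and gives a rational zero of $f$. Conversely, a zero of $f$ with common denominator $q\ge1$ gives a solution in even integers with $t_0=4q$, by the four squares theorem.

Move the negative terms across, and introduce unknowns for the intermediate results in evaluating each side. This replaces \eqref{E.system} by an equivalent system with equations of the forms
$$x_i=0,\qquad x_i=1,\qquad x_l=x_ix_j+x_k .$$
The new unknowns are integer polynomials in the old ones. Setting the old ones equal to zero gives a solution $\bar x$ modulo $2$, and every even solution of \eqref{E.system} gives an integer solution reducing to $\bar x$.

In the projective plane over $\Z_2$, start with the frame
$$O=(0:0:1),\quad X=(1:0:0),\quad Y=(0:1:0),\quad E=(1:1:1)$$
and the six lines joining these points. Write $(x,y)$ for $(x:y:1)$. For each unknown take a point $P_i=(0,\bar x_i)$, incident with $OY$. For an equation $x_i=0$ or $x_i=1$, declare $P_i$ incident with $OX$ or $EX$. For an equation $x_l=x_ix_j+x_k$, make the following constructions:
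\begin{enumerate}
\item intersect $P_iX$ with $EY$, obtaining $(1,\bar x_i)$;
\item join this point to $O$ and intersect with $XY$, obtaining $(1:\bar x_i:0)$;
\item join this point to $P_k$, obtaining the line $y=\bar x_ix+\bar x_k$;
\item intersect $P_jX$ with $OE$ and join to $Y$, obtaining the line $x=\bar x_j$;
\item intersect the lines from (3) and (4), join to $X$, and declare $P_l$ incident with the resulting line.
\end{enumerate}
Each join or intersection is a new element of the configuration, incident with the two elements which define it. Those two elements are always distinct over $\Z_2$, whatever the values of the $\bar x_i$. So in any lift the new element is their join or intersection over $\Q$, and this operation commutes with reduction.

If $f$ has a rational zero, carry out the same constructions over $\Q$ with an integer solution reducing to $\bar x$. This gives a lift. Conversely, suppose that a lift is given. An element of $GL_3(\zloc)$ congruent to the identity modulo $2$ moves the lifted frame to the standard one. The lift of $P_i$ is then $(0,x_i)$ for some $x_i\in\zloc$. The declared incidences say that the $x_i$ solve the system, and so $f$ has a rational zero.
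\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} S.~Akbulut and H.~King, \emph{Topology of real algebraic sets}, MSRI Publications 25, Springer, 1992.

\bibitem{AP} C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation groups}, Cambridge Univ. Press, 1993.

\bibitem{AB} M.~Atiyah and J.~Berndt, \emph{Projective planes, Severi varieties and spheres}, Surveys in Differential Geometry VIII, International Press, 2003, 1--27.

\bibitem{BH} J.~Bo\'echat and A.~Haefliger, \emph{Plongements diff\'erentiables des vari\'et\'es orient\'ees de dimension $4$ dans $\R^7$}, Essays on Topology and Related Topics, Springer, 1970, 156--166.

\bibitem{DJ} M.~Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{Do} S.~K.~Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

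\bibitem{Er} D.~Erman, \emph{Murphy's law for Hilbert function strata in the Hilbert scheme of points}, Math. Res. Lett. \textbf{19} (2012), 1277--1281.

\bibitem{GP} A.~Ghanwat and D.~M.~Pancholi, \emph{On embeddings of $4$-manifolds in codimension $2$}, Algebr. Geom. Topol. \textbf{26} (2026), 1293--1320.

\bibitem{HH} I.~Hambleton and J.-C.~Hausmann, \emph{Conjugation spaces and $4$-manifolds}, Math. Z. \textbf{269} (2011), 521--541; arXiv:0906.5057.

\bibitem{HHP} J.-C.~Hausmann, T.~Holm and V.~Puppe, \emph{Conjugation spaces}, Algebr. Geom. Topol. \textbf{5} (2005), 923--964.

\bibitem{Hi} H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem{Je} J.~Jelisiejew, \emph{Pathologies on the Hilbert scheme of points}, Invent. Math. \textbf{220} (2020), 581--610.

\bibitem{Le} J.~Levine, \emph{Semi-free circle actions on spheres}, Invent. Math. \textbf{22} (1973), 161--186.

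\bibitem{Ol1} M.~Olbermann, \emph{Conjugations on $6$-manifolds}, Math. Ann. \textbf{342} (2008), 255--271.

\bibitem{Ol2} M.~Olbermann, \emph{Conjugations on $6$-manifolds with free integral cohomology}, arXiv:1001.0911.

\bibitem{OAI} OpenAI, \emph{Hilbert's tenth problem over the rational numbers}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PS} W.~Pitsch and J.~Scherer, \emph{Realizing doubles: a conjugation zoo}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{151} (2021), 509--524.

\bibitem{Re} I.~Reiner, \emph{Integral representations of cyclic groups of prime order}, Proc. Amer. Math. Soc. \textbf{8} (1957), 142--146.

\bibitem{Va} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\bibitem{Wa} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, 2nd ed., Amer. Math. Soc., 1999.

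\end{thebibliography}

\end{document}
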